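\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}

\title[A threshold rule without independent transversals]{A Threshold Rule for Low-Degree Hypergraphs Without Independent Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Wang recently constructed $k$-uniform hypergraphs with blocks of size $b$ and no independent transversal that asymptotically attain the Wanless--Wood bound on the number of edges meeting a block and have maximum degree $\bigl(\frac{(k-2)^{k-2}}{(k-1)^{k-1}}+O_k(b^{-1})\bigr)b^{k-1}$. We give a simpler proof of their theorem. Our vertices are all nonempty words of length at most $kb$ over $b$ letters, and the edges come from comparing the last $k$ letters of a word with one threshold. No recursion is needed, and a single count gives both degree estimates. The count also replaces each error term $O_k(b^{-1})$ by a quantity between $0$ and $3/b$, for all $k\ge3$ and $b\ge2$.
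\end{abstract}

\maketitle

\section{Introduction}

Consider a hypergraph $H$ whose vertex set is partitioned into \emph{blocks}. A \emph{transversal} picks one vertex from every block, and it is \emph{independent} if it contains no edge of $H$. An edge is \emph{stretched} if no two of its vertices share a block; other edges never lie in a transversal. We write $\Delta(H)$ for the maximum vertex degree and $D(H)$ for the largest number of stretched edges meeting one block.

For graphs, the problem of forcing an independent transversal by a degree condition was raised by Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES}. Haxell~\cite{Haxell} proved that blocks of size $2\Delta(H)$ are large enough, and Szab\'o and Tardos~\cite{ST} showed that this cannot be improved. The trade-off between maximum degree and block average degree was determined by Haxell and Wdowinski~\cite{HWa}.

For hypergraphs, the relevant constants are
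\[
\beta_k:=\max_{0\le x\le1}x(1-x)^{k-1}=\frac{(k-1)^{k-1}}{k^k}
\qquad\text{and}\qquad
c_k:=\beta_{k-1}=\frac{(k-2)^{k-2}}{(k-1)^{k-1}}.
\]
By a theorem of Wanless and Wood~\cite{WW}, a $k$-uniform hypergraph with blocks of size $b$ and $D(H)\le\beta_kb^k$ has an independent transversal. Groenland, Kaiser, Treffers, and Wales~\cite{GKTW} showed that $\beta_k$ is the best possible constant. For large $k$ their examples have maximum degree close to $b^{k-1}$, which prompted the following question.

\begin{problem}[{\cite[Problem 13]{GKTW}}]\label{prob:GKTW}
Does some $\eta<1$ have the following property? For all $k$ and $\varepsilon>0$, once $b$ is large, there is a $k$-uniform hypergraph $H$ with blocks of size at least $b$, no independent transversal, $D(H)\le(\beta_k+\varepsilon)b^k$, and $\Delta(H)\le\eta b^{k-1}$. If $\eta$ may depend on $k$, can it tend to $0$?
\end{problem}

A related question ties the size of the blocks to their number.

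\begin{problem}[{\cite[Problem 26]{HWb}}]\label{prob:HW}
Suppose that a $k$-uniform hypergraph $G$ has $n$ blocks, all of size at least $n$, and that $\Delta(G)\le(1-1/k)^{k-1}n^{k-1}$. Must $G$ have an independent transversal?
\end{problem}

Song and Wang~\cite{SW} settled both problems. Their main theorem~\cite[Theorem 1.3]{SW} provides, for $k\ge3$ and $b\ge2$, a hypergraph with blocks of size $b$, only stretched edges, and no independent transversal, for which $D=(\beta_k+O_k(b^{-1}))b^k$ and $\Delta=(c_k+O_k(b^{-1}))b^{k-1}$. We give a short, self-contained proof of that theorem in the following more precise form.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $b\ge2$ be integers. There is a finite $k$-uniform hypergraph $H_{b,k}$, partitioned into blocks of size $b$, that has only stretched edges, has no independent transversal, and satisfies
\begin{align*}
\beta_kb^k&\le D(H_{b,k})\le\beta_kb^k+3b^{k-1},\\
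c_kb^{k-1}&\le\Delta(H_{b,k})\le c_kb^{k-1}+3b^{k-2}.
\end{align*}
\end{theorem}

Since $c_k<1/(k-1)$, the value $\eta=1/(k-1)$ works in Problem~\ref{prob:GKTW} for every $k\ge3$. The case $k=2$, with $\eta=0.854$, is in~\cite{GKTW}.

Two ideas in the proof are borrowed. The first is to place the edges along downward paths of a rooted tree and to follow a transversal from the root. This is the framework of~\cite{SW}, and for binary trees it goes back to Gebauer~\cite{Gebauer} and Gebauer, Szab\'o, and Tardos~\cite{GST}. The second is to raise a threshold in unit steps, so that the worst step is governed by the maximum of $x(1-x)^{k-1}$. This comes from~\cite{GKTW} and is also used in~\cite{SW}.

What is new is the choice of edges. In~\cite{SW} they correspond to the leaves of a tree assembled from a recursively defined family $T_b,\dots,T_0$ and a separate top part. The degrees are then sums of falling factorials, and four such sums are computed and expanded: for blocks and for vertices, in each of the two parts. We keep the complete $b$-ary tree and select the edges by a local rule, with the same threshold at all $k$ positions of an edge. The edges starting at a given vertex then form a Cartesian product, and counting this product is the only computation with the hypergraph that we need.

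As in~\cite{SW}, a blow-up gives a negative answer to Problem~\ref{prob:HW}. It is stated there for infinitely many $n$, and adding isolated vertices extends it to all large $n$.

\begin{theorem}\label{thm:HW}
Let $k\ge3$ and let $n$ be sufficiently large in terms of $k$. Some $k$-uniform hypergraph $G$ with $n$ blocks, all of size at least $n$, has no independent transversal and satisfies $\Delta(G)<(1-1/k)^{k-1}n^{k-1}$.
\end{theorem}

Section~\ref{sec:words} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:blowup} deduces Theorem~\ref{thm:HW}.

\section{The word construction}\label{sec:words}

Fix $k\ge3$ and $b\ge2$. All words are over the alphabet $[b]=\{1,\dots,b\}$.

\subsection*{The hypergraph $H_{b,k}$}
The vertices are the words of lengths $1,\dots,kb$. Each word $u$ of length less than $kb$, including the empty word, gives a block $V_u:=\{ua:a\in[b]\}$. Call a word $a_1\cdots a_n$ with $k\le n\le kb$ \emph{bad} if
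\[
a_n\le\lfloor n/k\rfloor\le\min\{a_{n-k+1},\dots,a_{n-1}\}.
\]
Each bad word gives one edge, consisting of its $k$ longest prefixes (the word itself included).

\subsection*{Properties of $H_{b,k}$}
The blocks partition the vertex set and have size $b$. An edge consists of $k$ words of different lengths, so it is stretched. Different bad words give different edges.

\begin{lemma}\label{lem:noIT}
Every transversal of $H_{b,k}$ contains an edge.
\end{lemma}

\begin{proof}
Given a transversal $S$, choose letters $a_1,\dots,a_{kb}$ in turn so that $a_1\cdots a_i$ is the vertex of $S$ in $V_{a_1\cdots a_{i-1}}$. Let $n$ be the least index with $a_n\le n/k$. It exists because $a_{kb}\le b$, and $n\ge k$ because $a_n\ge1$. For $n-k<i<n$, minimality gives $a_i>i/k>n/k-1$. The letters are integers, so $a_n\le\lfloor n/k\rfloor\le a_i$ for all these $i$. Thus $a_1\cdots a_n$ is bad, and all its nonempty prefixes lie in $S$.
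\end{proof}

For $q\ge2$, put $\mu_q:=\max_{t\in[b]}t(b+1-t)^{q-1}$.

\begin{lemma}\label{lem:degrees}
We have
\[
\mu_{k-1}\le\Delta(H_{b,k})\le\mu_{k-1}+2b^{k-2}
\qquad\text{and}\qquad
\mu_k\le D(H_{b,k})\le\mu_k+2b^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $v=a_1\cdots a_m$ be a vertex and put $t:=\lfloor(m+k-1)/k\rfloor\in[b]$. Call $v$ \emph{heavy} if $a_m\ge t$ and $m+k-1\le kb$. The degree $d(v)$ is the number of bad words obtained by appending at most $k-1$ letters to $v$.

Appending at most $k-2$ letters produces only $1+b+\dots+b^{k-2}<2b^{k-2}$ words. Appending exactly $k-1$ letters produces a bad word if and only if $v$ is heavy and the appended letters form an element of $\{t,\dots,b\}^{k-2}\times\{1,\dots,t\}$. Hence, for some $r(v)$ with $0\le r(v)<2b^{k-2}$,
\[
d(v)=r(v)+
\begin{cases}
t(b+1-t)^{k-2}&\text{if $v$ is heavy},\\
0&\text{otherwise}.
\end{cases}
\]

The $b$ words in a block have the same $m$ and $t$, and either $b+1-t$ or none of them are heavy. For each $t\in[b]$ the first case occurs, namely when $m=k(t-1)+1$. Maximizing $d(v)$ therefore gives the bounds on $\Delta$. Since edges are stretched, the number of edges meeting a block is the sum of the degrees in it, and this gives the bounds on $D$.
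\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:noIT} and~\ref{lem:degrees}, it suffices to show that
\[
\beta_qb^q\le\mu_q\le\beta_qb^q+b^{q-1}\qquad(q\ge2).
\]
For the lower bound, take $t=\lceil b/q\rceil$, so that $t\ge b/q$ and $b+1-t\ge b(1-1/q)$. For the upper bound, write $s=t-1$ and note that
\[
t(b+1-t)^{q-1}=s(b-s)^{q-1}+(b-s)^{q-1}\le\beta_qb^q+b^{q-1}.\qedhere
\]
\end{proof}

\begin{remark}
The proof shows why $c_k$ equals $\beta_{k-1}$: passing from a heavy vertex to its block contributes one more factor $b+1-t$. The price of the short count is size. Our hypergraph has $(b^{kb}-1)/(b-1)$ blocks, more than that of~\cite{SW}, because we keep the extensions of a bad word although Lemma~\ref{lem:noIT} never uses them.
\end{remark}

\section{The blow-up construction}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
Take $b=36$. Since $c_k=\max_{0\le x\le1}x(1-x)^{k-2}\le1/4$, Theorem~\ref{thm:main} gives $\Delta(H_{b,k})\le b^{k-1}/3$. Let $n$ be at least the number of blocks of $H_{b,k}$, and put $s:=\lceil n/b\rceil$. Replace each vertex by $s$ copies in the same block, and each edge by the $s^k$ edges formed from one copy of each of its vertices. Then add blocks of $n$ isolated vertices until there are $n$ blocks, and call the result $G$.

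All blocks of $G$ have size at least $n$. On the original blocks, a transversal of $G$ projects to a transversal of $H_{b,k}$. The latter contains an edge, and the chosen copies of its vertices form an edge of $G$. Finally, since $3>e$, for large $n$ we have
\[
\Delta(G)=s^{k-1}\Delta(H_{b,k})\le\frac{(n+36)^{k-1}}{3}<\frac{n^{k-1}}{e}<\Bigl(1-\frac1k\Bigr)^{k-1}n^{k-1}.\qedhere
\]
\end{proof}

\end{document}
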